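\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{The exact temperature range of the pitchfork bifurcation in a frustrated nematic cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Landau--de Gennes model of a nematic cell whose two plates impose orthogonal directors. Lamy proved that, at reduced temperatures $\theta$ close to $-8$, the eigenvalue exchange solution undergoes a pitchfork bifurcation as the cell widens. We determine all the temperatures at which this happens. The eigenvalue exchange branch is global for every $\theta<1$. It bifurcates if and only if $\theta<8/9$, that is, below the nematic--isotropic transition, and it then bifurcates exactly once. For $\theta\le0$ the pitchfork is supercritical, and its branches describe all the energy minimizers at all cell widths. For $\theta$ close to $8/9$ it is subcritical.
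\end{abstract}

\section{Introduction}

Nematic order is described by a traceless symmetric $3\times3$ matrix, the $Q$-tensor. When a nematic fills the gap between two plates which impose orthogonal directors, the conflict can be resolved in two ways. In a \emph{bent director} configuration the eigenframe of $Q$ turns across the cell. In an \emph{eigenvalue exchange} configuration it stays fixed, and two eigenvalues cross. The problem depends on a reduced width $\lambda>0$ and a reduced temperature $\theta<1$. The isotropic phase is locally stable for $\theta>0$, and the nematic--isotropic transition takes place at $\theta=8/9$.

The computations in \cite{PGK,BGRV} show a stable eigenvalue exchange solution in thin cells, from which two bent director solutions branch off at a critical width. Lamy \cite{L} proved that a symmetric pitchfork bifurcation does occur when $\theta$ lies in an unspecified neighbourhood of $-8$. At $\theta=-8$ one component of the solution is constant and the problem becomes scalar; nearby temperatures are reached by perturbation. He did not determine the direction of the bifurcation.

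Later work on order reconstruction has mostly concerned other settings. In square wells, a pitchfork was obtained at the same special temperature in \cite{CMS}, and the existence and stability of order reconstruction solutions were studied for $\theta<0$ in \cite{CHMW}. Channels were treated in a two-component model in \cite{DHMM}. To our knowledge, the temperature range in Lamy's theorem has not been enlarged. We prove the following.

\medskip
\noindent\textbf{Theorem.} \textit{For every $\theta<1$, the unique solution $\chi_\lambda$ of the thin cell extends to a smooth branch of eigenvalue exchange solutions, defined for all $\lambda>0$.
\begin{itemize}
\item[(a)] If $\theta<8/9$, this branch loses stability at a single value $\lambda_c$. A symmetric pitchfork bifurcation occurs there, and no other bifurcation occurs along the branch.
\item[(b)] If $8/9\le\theta<1$, the branch is strictly stable for all $\lambda$ and never bifurcates.
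\item[(c)] If $\theta\le0$, the pitchfork is supercritical. The only minimizer is $\chi_\lambda$ for $\lambda\le\lambda_c$. For $\lambda>\lambda_c$ there are exactly two minimizers, and they form the global continuation of the pitchfork.
\item[(d)] If $\theta<8/9$ is close to $8/9$, the pitchfork is subcritical.
\end{itemize}}
\medskip

The precise statements are Theorems~\ref{branch}, \ref{main} and \ref{direction}. By (c) and (d) there is a tricritical temperature in $(0,8/9)$. We do not locate it or prove that it is unique. A change in the order of the transition near the nematic--isotropic temperature has been reported in the physics literature on hybrid films \cite{SZ}.

The main difficulty is to show that the relevant eigenvalue can cross zero only in one direction. The two components of $\chi_\lambda$ contribute to its derivative with opposite signs. For $\theta<-8$ we overcome this by an integral identity. For $\theta>-8$ we use one component as the independent variable and estimate a finite-part integral.

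Several tools come from earlier work. The final bifurcation step is Lamy's application of the Crandall--Rabinowitz theorem \cite{CR}. Proving the stability of a monotone solution of a competitive system by factoring out its derivative, and deducing uniqueness by continuation, are ideas from the study of domain walls \cite{ABCP,AS}. Our proof of minimality adapts the method of Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ}, which combines convexity with the positivity of one component.

The paper is organized as follows. Section~\ref{s_mod} presents the model, and Section~\ref{s_ee} constructs the branch. Section~\ref{s_loss} proves (a) and (b), and Section~\ref{s_dir} proves (c) and (d). Some elementary estimates are postponed to Appendix~\ref{app}.

\section{Model}\label{s_mod}

As in \cite{L}, we consider maps
\[
Q=\begin{pmatrix}-2q_1&0&0\\0&q_1-q_2&q_3\\0&q_3&q_1+q_2\end{pmatrix},\qquad (q_1,q_2,q_3)\in H^1(-1,1)^3,
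\]
with $(q_1,q_2,q_3)(\pm1)=q_+(1,\mp3,0)$, where $6q_+=1+\sqrt{1-\theta}$. The energy is
\[
E_\lambda(Q)=\int_{-1}^1\Big(\frac{|Q'|^2}{2\lambda^2}+\frac\theta6|Q|^2-\frac23\operatorname{tr}Q^3+\frac18|Q|^4\Big)dx .
\]
Eigenvalue exchange solutions are the critical points with $q_3\equiv0$. At such a solution the second variation splits into a form in $(q_1,q_2)$ and a form in $q_3$. Their first eigenvalues are denoted by $\nu$ and $\mu$, respectively.

We use the following results from \cite{L}, numbered as in the arXiv version.
\begin{itemize}
\item[(L1)] (Propositions 4.2 and 4.3.) For small $\lambda$ there is exactly one critical point $\chi_\lambda$, and it has $q_3\equiv0$. It continues smoothly as long as $\nu(\lambda)>0$, and $\mu$ is smooth along this branch.
\item[(L2)] (Theorem 6.1.) Suppose that $\mu$ takes negative values on this branch, and that $\mu'(\lambda_c)<0$ at $\lambda_c=\inf\{\mu<0\}$. Then a \emph{symmetric pitchfork bifurcation} occurs, in the following sense. Near $(\lambda_c,\chi_{\lambda_c})$ the critical points consist of the branch and one smooth curve $(\lambda(t),Q_t)$, with $Q_t=\chi_{\lambda_c}+t(0,0,h_c)+O(t^2)$, where $h_c$ is a first eigenfunction. Moreover $\lambda(-t)=\lambda(t)$, and $Q_{-t}$ is obtained from $Q_t$ by changing the sign of $q_3$.
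\item[(L3)] (Theorem 5.1, Proposition 5.3, Lemma 5.4.) If $\theta=-8$, the branch is global, $\nu>0$, $\mu'<0$, and $\mu$ changes sign. Furthermore $\chi_\lambda$ is the only eigenvalue exchange solution with $q_1\equiv q_+$, and its component $q_2$ is odd and decreasing.
\end{itemize}

It is convenient to rescale. Set
\[
\beta=\frac2{3q_+}\in(0,4),\qquad L=\sqrt3\,q_+\lambda,\qquad (q_1,q_2,q_3)(x)=q_+(u,-3w,3z)(Lx).
\]
The parameter $\beta$ increases with $\theta$, and
\[
\theta=-8,\ 0,\ 8/9\quad\text{correspond to}\quad\beta=1,\ 2,\ 3 .
\]
Throughout we write
\[
W=(w,z),\qquad\rho=|W|^2,\qquad k=2\beta-4,\qquad b=\beta-u .
\]
Up to a positive factor and an additive constant, the energy becomes
\[
\mathcal E(u,W)=\int_{-L}^L\Big(\frac12u'^2+\frac32|W'|^2+F(u,\rho)\Big)dx,\qquad (u,w,z)(\pm L)=(1,\pm1,0),
\]
where
\begin{align}
F&=\frac k2(u^2+3\rho)+\frac\beta3(u^3-9u\rho)+\frac14(u^2+3\rho)^2+\frac43(3-\beta)=\frac14V^2+\Gamma(u),\label{F}\\
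V&=k-2\beta u+u^2+3\rho=b^2+3\rho-3-(\beta-1)^2,\notag\\
\Gamma(u)&=\beta(1-u)^2\Big(\frac83-\beta+\frac43u\Big).\notag
\end{align}
Note that $\Gamma'(u)=2\beta(u-1)(2u+2-\beta)$ and $\Gamma''(u)=2\beta(4u-\beta)$. The Euler--Lagrange equations are
\begin{equation}\label{EL}
u''=-bV+\Gamma'(u)=Vu+3\beta(u^2-\rho),\qquad W''=VW .
\end{equation}
At $\pm L$ the quantities $F$, $V$, $u''$ and $W''$ vanish. Hence there is a first integral
\begin{equation}\label{H}
u'^2+3|W'|^2=2F+2H,\qquad 2H=u'(L)^2+3|W'(L)|^2 .
\end{equation}
With $r^2=u^2+3\rho$, equation \eqref{EL} gives $\frac12(r^2)''\ge r^2(r-2)(r+2-\beta)$. Thus every solution satisfies
\begin{equation}\label{bound}
u^2+3\rho\le4 .
\end{equation}

\section{Eigenvalue exchange configurations}\label{s_ee}

In this section and the next, $z\equiv0$ and $\rho=w^2$. The second variation in $(u,w)$ is
\begin{equation}\label{Q}
\mathcal Q(\xi,\eta)=\int_{-L}^L\Big(\xi'^2+(V+\Gamma''(u))\xi^2+3(\eta'^2+V\eta^2)+2(b\xi-3w\eta)^2\Big)dx ,
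\end{equation}
and $\nu>0$ means that $\mathcal Q$ is positive definite on $H_0^1$. The associated linear system is
\begin{equation}\label{lin}
\xi''=F_{uu}\xi-6bw\eta,\qquad\eta''=(V+6w^2)\eta-2bw\xi,
\end{equation}
where $F_{uu}=V+4\beta u+2u^2$. It is solved by $(u',w')$. Up to a positive constant factor, $\mu$ is the first Dirichlet eigenvalue of $-\partial_x^2+V$ on $(-L,L)$. We use this normalization and write $\mu(L)$ and $\chi_L$.

The eigenvalue gaps $S=u+w$ and $D=u-w$ satisfy
\begin{equation}\label{SD}
S''=V_SS,\quad D''=V_DD,\qquad V_{S}=V+3\beta D,\quad V_D=V+3\beta S .
\end{equation}
Explicitly, $V_D=k+\beta(u+3w)+u^2+3w^2$.

The case $\beta=1$ is covered by (L3), so let $\beta\ne1$ and $\sigma=\operatorname{sign}(\beta-1)$. We call a solution \emph{monotone} if $u$ is even, $w$ is odd, and
\[
w'\ge0,\qquad\sigma u'\ge0,\qquad u\ge w\qquad\text{on }[0,L].
\]
Then $\sigma b>0$, so that on $[0,L]$ the system \eqref{lin} is cooperative for $(\sigma\xi,\eta)$. We set $u_0=u(0)$ and $p=w'(0)$.

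\begin{thm}\label{branch}
Let $\beta\in(0,4)\setminus\{1\}$. For each $L>0$ there is exactly one monotone solution $\chi_L$. It satisfies $\nu>0$ and depends smoothly on $(L,\beta)$. In particular the branch of (L1) is global for every $\theta<1$.
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{strict}
A monotone solution satisfies $w'>0$ and $D'<0$ on $[0,L]$, $\sigma u'>0$ on $(0,L]$, and $\sigma u''(0)>0$. If $\beta>1$, then $D$ is convex on $[0,L]$.
\end{lem}

\begin{proof}
By \eqref{lin}, both $\phi=w'$ and $\phi=\sigma u'$ satisfy $\phi\ge0$ and $\phi''\le C\phi$ on $[0,L]$. Neither vanishes identically, since $u'\equiv0$ would force $bww'\equiv0$. By Hopf's lemma, neither has a double zero. As $w''(0)=w''(L)=u''(L)=0$, the claims on $u$ and $w$ follow. If $\beta<1$, they give $D'<0$.

Let $\beta>1$. Since $D\ge0$ and $D'(0)=-p<0$, we have $u_0>0$. Then $V_D\ge V_D(0)=u''(0)/u_0>0$, so $D$ is convex. Finally $D(L)=0$ and \eqref{SD} give $D'(L)<0$.
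\end{proof}

\begin{lem}\label{nu}
At a monotone solution, $\mathcal Q$ is positive definite.
\end{lem}

\begin{proof}
Suppose first that $\beta>1$. Then $S'>0>D'$ on $[-L,L]$. Let $(\xi,\eta)$ be an eigenfunction of $\mathcal Q$, relative to $\int(\xi^2+3\eta^2)$, with eigenvalue $\Lambda\le0$. Write $\xi+\eta=S'\alpha_1$ and $\xi-\eta=D'\alpha_2$. Linearizing \eqref{SD}, we get
\[
(S'^2\alpha_1')'=c_1(\alpha_1-\alpha_2)-\Lambda S'^2\alpha_1,\qquad (D'^2\alpha_2')'=c_2(\alpha_2-\alpha_1)-\Lambda D'^2\alpha_2,
\]
where $c_1=S'|D'|S(2\beta+u-3w)$ and $c_2=S'|D'|D(2\beta+u+3w)$. These coefficients are nonnegative because $|w|\le u\le1<\beta$. Apply the strong maximum principle to the function among $\pm\alpha_1,\pm\alpha_2$ which has the largest maximum. It must be a positive constant, which contradicts the boundary conditions.

Suppose now that $\beta<1$. The form splits according to parity. If $\xi$ is odd and $\eta$ is even, both smooth, write $\xi=u'\alpha_1$ and $\eta=w'\alpha_2$. Then
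\[
\mathcal Q=\int\big(u'^2\alpha_1'^2+3w'^2\alpha_2'^2+6bwu'w'(\alpha_1-\alpha_2)^2\big),
\]
and $bwu'w'\ge0$, so $\mathcal Q>0$ unless $\xi=\eta=0$.

If $\xi$ is even and $\eta$ is odd, we use \eqref{Q}. On the one hand, $\int(\eta'^2+V\eta^2)=\int w^2((\eta/w)')^2$. On the other hand, $v=u-\beta>0$ solves $v''=(V+\Gamma'(u)/v)v$. Since $u\ge1$ and $\Gamma'$ is convex, $\Gamma'(u)\le(u-1)\Gamma''(u)<v\Gamma''(u)$. Hence $-\partial_x^2+V+\Gamma''(u)$ is positive, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{branch}]
For small $L$ the solution is unique, so it has the required parity. By \eqref{bound}, as $L\to0$ we have $w(Lx)\to x$ and $L^{-2}(u(Lx)-1)\to\phi(x)$ in $C^2[-1,1]$, where $\phi$ is even and $\phi''=3(\beta-1)(1-x^2)$. So this solution is monotone.

By Lemma~\ref{nu} and the implicit function theorem, a monotone solution continues uniquely and smoothly to nearby $(L,\beta)$. The continuation has the same parity, and it is monotone by Lemma~\ref{strict}. By \eqref{bound}, the monotone solutions form a compact set when $L$ ranges over a compact interval. Their number is therefore independent of $L$, and equals one.
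\end{proof}

We shall also need a maximum principle.

\begin{lem}\label{mp}
Let $(u,w)$ be a solution with $u$ even, $w$ odd, $\sigma bw\ge0$ on $[0,L]$, and $\mathcal Q$ positive definite. Let $(\xi,\eta)$ solve \eqref{lin} on $[0,L]$, with $\sigma\xi(L)\ge0$ and $\eta(L)\ge0$. Assume that either $\xi'(0)=\eta(0)=0$ or $\xi(0)=\eta'(0)=0$. Then $\sigma\xi\ge0$ and $\eta\ge0$.
\end{lem}

\begin{proof}
Test \eqref{lin} with the negative parts of $\sigma\xi$ and $\eta$, and extend these by parity. We obtain an element of $H_0^1$ on which $\mathcal Q\le0$. It must vanish.
\end{proof}

The variation $(\xi,\eta)=-\partial_L\chi_L$, taken at fixed $x$, solves \eqref{lin} and equals $(u',w')$ at $x=L$. By Lemma~\ref{mp} and Hopf's lemma,
\begin{equation}\label{signs}
\sigma\xi\ge0\quad\text{and}\quad\eta\ge0\quad\text{on }[0,L],\qquad\eta'(0)>0 .
\end{equation}

\section{Loss of stability}\label{s_loss}

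We now come to the main result.

\begin{thm}\label{main}
If $8/9\le\theta<1$, then $\mu(\lambda)>0$ for all $\lambda>0$. If $\theta<8/9$, there exists $\lambda_c>0$ such that
\[
\mu>0\ \text{ on }(0,\lambda_c),\qquad\mu<0\ \text{ on }(\lambda_c,\infty),\qquad\mu'(\lambda_c)<0,
\]
and a symmetric pitchfork bifurcation occurs at $\lambda_c$. At every other point of the branch, $\chi_\lambda$ is a nondegenerate critical point of $E_\lambda$.
\end{thm}

The theorem remains true if $Q(x)$ is allowed to have all five components. Indeed, at $\chi_\lambda$ the components $Q_{xy}$ and $Q_{xz}$ decouple in the second variation, with operators $-\partial_x^2+V_S$ and $-\partial_x^2+V_D$. These are positive by \eqref{SD}, since $S>0$ on $(-L,L]$ and $D>0$ on $[-L,L)$.

The rest of the section is devoted to the proof. By (L3) we may assume $\beta\ne1$.

\subsection{A shooting function}

Since $w'>0$, we can use $w\in[0,1]$, or $\rho=w^2$, as the variable on $[0,L]$. Set
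\[
y=\frac p{w'},\qquad Y=y^{-2},\qquad s=\frac1{p^2}.
\]
The function $y$ is smooth in $(w,L)$ and even in $w$, and $dY/d\rho=sV$. For bounded $\phi$ with $\phi(w)=\phi(0)+O(w^2)$, define the finite part
\[
J(\phi)=\int_0^1\frac{\phi(w)-\phi(0)}{w^2}\,dw-\phi(0).
\]
It is linear, and it is increasing on functions with a given value at $0$.

The even solution of $h''=Vh$ with $h(0)=1$ satisfies $hw'-h'w=p$. Hence
\[
h=1-w\int_0^w\frac{y(\omega)-1}{\omega^2}\,d\omega,\qquad m(L):=h(L)=-J(y).
\]
Since $h/w$ is decreasing on $(0,L]$, the numbers $\mu(L)$ and $m(L)$ have the same sign. Suppose they vanish. Then $h'(L)=-p$, and the even solution of $h''=(V-\mu)h$ with $h(0)=1$ satisfies $\partial_\mu h(L)=-p^{-1}\int_0^Lh^2$. Therefore
\[
\mu'(L)\int_0^Lh^2\,dx=p\,m'(L).
\]

As $V$ is uniformly bounded, $\mu>0$ for small $L$. The second eigenvalue of $-\partial_x^2+V$ is always positive, because its eigenfunction is odd and $w>0$ on $(0,L]$. In view of Theorem~\ref{branch} and (L2), Theorem~\ref{main} thus reduces to three statements:
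\begin{itemize}
\item[(A)] if $\beta<3$, then $m(L)<0$ for large $L$;
\item[(B)] if $\beta<3$, then $m(L)=0$ implies $m'(L)<0$;
\item[(C)] if $\beta\ge3$, then $m(L)>0$ for all $L$.
\end{itemize}

\begin{proof}[Proof of (A)]
The minimum of $F(u,0)$ over $u\ge0$ equals $\beta(4-\beta)^3/12$ if $\beta\le2$, and $\frac43(3-\beta)$ if $\beta\ge2$. By \eqref{H}, $p$ is therefore bounded away from zero. Hence $|y-1|\le Cw^2$ on an interval $[0,w_0]$, with $C$ and $w_0$ independent of $L$. Since $\int_0^1y\,dw=pL$, we obtain $m(L)\le C'-pL$, which tends to $-\infty$.
\end{proof}

\subsection{The temperatures $\theta<-8$}

\begin{proof}[Proof of (B) for $\beta<1$]
Here $u\ge1>\beta$, so $-b\Gamma'(u)\ge0$. The equation
\[
\tfrac12V''=u'^2+3w'^2+(b^2+3w^2)V-b\Gamma'(u)
\]
then excludes a positive maximum of $V$. Thus $V\le0$ and $w'\le p$.

By \eqref{EL},
\[
A(x):=u_0p-(uw'-u'w)=3\beta\int_0^xw(u^2-w^2).
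\]
We have $\big((u-u_0h)/w\big)'=A/w^2$, and $(u-u_0h)/w\to0$ as $x\to0$. Consequently
\begin{equation}\label{Aid}
1-u_0\,m(L)=\int_0^L\frac A{w^2}\,dx .
\end{equation}

Suppose $m(L)=0$. Then $0\le h\le1$ and $\int_x^Lw^{-2}=h/(pw)$. Differentiate \eqref{Aid} in $L$, with $(\xi,\eta)=-\partial_L\chi_L$, and use Fubini's theorem:
\[
-u_0m'(L)=A(L)-\frac{6\beta}p\int_0^Lhu\,\xi\,dx+\int_0^L\frac\eta w\Big[\frac{2A}{w^2}-\frac{3\beta}p\,h\,(u^2-3w^2)\Big]dx .
\]
The function $u^2-w^2$ is nonnegative and decreasing, and $w'\le p$. Hence $A\ge3\beta(u^2-w^2)w^2/(2p)$, and the bracket is nonnegative. Since $\xi\le0\le\eta$ by \eqref{signs}, and $A(L)>0$, we conclude that $m'(L)<0$.
\end{proof}

\subsection{The temperatures $\theta\ge8/9$}

For the remainder of this section $\beta>1$. On $[0,L]$ we then have
\[
0\le w\le u\le1,\qquad0\le R:=\frac{u'}{w'}<1,\qquad\frac{dV}{d\rho}\le3 .
\]
Put $\gamma=3-\beta$ and
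\[
g(u)=F(u,0)-F(0,0)=\frac k2u^2+\frac\beta3u^3+\frac14u^4 .
\]
Note that $g'(u_0)=u''(0)>0$, and that \eqref{H} gives
\begin{equation}\label{H0}
3p^2=2g(u_0)+\tfrac83\gamma+2H .
\end{equation}

\begin{lem}\label{apriori}
For $1<\beta<4$ it holds
\begin{gather}
p^2\ge u_0^2\big(k+2\beta u_0+\tfrac32u_0^2\big)>u_0g'(u_0)>2g(u_0),\label{C1}\\
w'^2\ge\tfrac12H+\tfrac23\gamma(1-w)^2(1+2w)+2w^2(1-w)^2,\qquad\tfrac12H+\tfrac23\gamma\ge\tfrac12p^2 .\label{floor}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{SD}, $p^2=D'(L)^2+\int_0^{u_0}2DV_D\,dD$. Inserting $u\ge u_0$ and $w\ge u_0-D$ in $V_D$ gives the first inequality in \eqref{C1}. The other two are clear. Together with \eqref{H0}, they give the second inequality in \eqref{floor}.

Since $w\le u<\beta$, we have $V\le k-2\beta w+4w^2$. Hence $w'^2-G(w)$ is nonincreasing, where
\[
G(w)=kw^2-\tfrac43\beta w^3+2w^4=G(1)+\tfrac23\gamma(1-w)^2(1+2w)+2w^2(1-w)^2 .
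\]
Finally $w'(L)^2\ge H/2$, because $R<1$.
\end{proof}

\begin{proof}[Proof of (C)]
If $\gamma\le0$, then \eqref{floor} gives $Y\ge\frac12+2sw^2(1-w)^2$. The function $Y-\frac32s\rho^2$ is concave in $\rho$. It equals $1$ at $\rho=0$ and exceeds $\frac12$ at $\rho=\frac14$. Therefore $Y\ge\underline Y:=\max(1-2w^2,\frac12)$, with strict inequality somewhere. A direct integration gives $J(\underline Y^{-1/2})=0$. Hence $m=-J(y)>0$.
\end{proof}

\subsection{The temperatures $-8<\theta<8/9$}

It remains to prove (B) for $1<\beta<3$. In this range \eqref{floor} implies
\begin{equation}\label{Yfloor}
Y\ge(1-w)^2\big(\tfrac12+w+2sw^2\big).
\end{equation}

Let $(\xi,\eta)$ be the positive multiple of $-\partial_L\chi_L$ for which $\eta'(0)=p$. Define
\[
\tau=\frac\eta{w'},\qquad n=s\,(w'\eta'-w''\eta)=Y\tau' .
\]
Then $n(0)=1$ and $(\xi,\eta)=-\tau(L)\partial_L\chi_L$. At fixed $w$, the operator $-\tau(L)\partial_L$ sends $w'$ to $w'\tau'$, hence sends $y$ to $y-ny^3$. So (B) is equivalent to
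\begin{equation}\label{goal}
J(y)=0\quad\Longrightarrow\quad J(ny^3)>0 .
\end{equation}

We shall derive \eqref{goal} from lower bounds on $n$ and $Y$. These involve the constants
\[
N_0=\frac s2+\frac9{10},\qquad N=\max\Big(N_0,\frac94\Big),\qquad a=\min\Big(\frac s2-3,\ \frac{3s}{10}-\frac94\Big),
\]
together with $c=5/9$ if $s\le15/4$ and $c=1/2$ if $s>15/4$. The following lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{elem}
Let $1<\beta<3$. Then
\begin{itemize}
\item[(i)] $s\,u_0(\beta-u_0)\le N_0$;
\item[(ii)] $3-s\,u_0g'(u_0)\ge4c$;
\item[(iii)] if $s\ge27/10$, then $Y\ge1+aw^2$ for $0\le w\le3/5$.
\end{itemize}
\end{lem}

The bound on $n$ uses the convexity of the trajectory.

\begin{lem}\label{convex}
The slope $R$ is nondecreasing on $[0,L]$. In particular $e:=u-wR$ satisfies $0<e\le u_0$.
\end{lem}

\begin{proof}
We have $e=D+w(1-R)>0$ and $e'=-wR'$. The function $M=w'^2R'=u''w'-u'w''$ satisfies $M(0)>0$ and $M(L)=0$. By \eqref{lin}, $M'=w'^2q(u,w,R)$, where
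\[
q=(4\beta u+2u^2-6w^2)R-2(\beta-u)w(3-R^2).
\]
Here $q_R\ge4ub>0$, and a direct computation gives
\[
q=w\,(Rq_u+q_w)+2eR(e+2\beta).
\]
At a negative minimum of $M$ we would have $q=0$, hence $Rq_u+q_w<0$, and also $R'<0$. Then $M''=w'^2\big(q_RR'+w'(Rq_u+q_w)\big)<0$, a contradiction.
\end{proof}

\begin{lem}\label{nbound}
It holds $n>c$ and $n\ge1-Nw^2$ on $[0,L]$.
\end{lem}

\begin{proof}
Let $\zeta=\xi-R\eta$, so that $\zeta(L)=0$. By \eqref{lin},
\begin{equation}\label{nrho}
\frac{dn}{d\rho}=-s\,b\,\zeta .
\end{equation}

\emph{Step 1: a bound on $\widetilde D=\xi-\eta$.} By \eqref{SD} and \eqref{signs},
\[
(D\widetilde D'-D'\widetilde D)'=D^2\big[(\beta+2u)\xi+(3\beta+6w)\eta\big]\ge0 .
\]
At $x=L$ the Wronskian $D\widetilde D'-D'\widetilde D$ equals $-\tau D'^2<0$, so it is negative on $[0,L]$. At $x=0$ this says that $\xi(0)<u_0$. Moreover $\widetilde D/D$ decreases, and so $\widetilde D\le D$.

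\emph{Step 2: $n>c$.} The quantity $u'\xi'-u''\xi+3p^2n$ is constant. Evaluating it at $0$ and using Lemma~\ref{elem}(ii), we find
\[
(3+R^2)p^2n+u'\zeta'-u''\zeta=3p^2-g'(u_0)\xi(0)>4cp^2 .
\]
If $n$ is minimal at $0$, then $n\ge1$. If it is minimal at a point of $(0,L]$, then \eqref{nrho} and $\zeta(L)=0$ give $\zeta=0$ and $\zeta'\le0$ at that point. Since $R<1$, it follows that $n>c$.

\emph{Step 3: $\omega:=n-1+N\rho\ge0$.} By Step 2 we need only consider $\rho\le\rho_1:=1/(2N)$, and $\rho_1\le2/9$. For $w\le\frac12$, the right side of \eqref{Yfloor} is affine and nondecreasing in $s$. It is at least $\frac14$ for $s=0$ and at least $\frac12$ for $s=2$. Thus, for $\rho\le\rho_1$,
\[
Y\ge Y_*:=\min\Big(\frac12,\frac14+\frac s8\Big)\ge\min\Big(\frac12,\frac15+\frac s9\Big)\ge N_0\rho_1 .
\]
Let $n_0=Y-sV\rho$. Since $dn_0/d\rho=-s\rho\,dV/d\rho\ge-3s\rho$, we have $n_0\ge1-\frac32s\rho^2\ge1-N\rho$ for $\rho\le\rho_1$. Hence
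\[
\Big(\tau-\frac w{w'}\Big)'=\frac{n-n_0}Y\le\frac\omega Y .
\]

Fix $x_1$ with $\rho(x_1)\le\rho_1$, and let $\omega^*=\max_{[0,x_1]}\omega\ge\omega(0)=0$. As $D$ is convex, $x|D'(x)|\le u_0$. Using Step 1 and Lemma~\ref{convex}, we obtain on $[0,x_1]$
\[
\zeta=\widetilde D+|D'|\tau\le e+|D'|\Big(\tau-\frac w{w'}\Big)\le u_0\Big(1+\frac{\omega^*}{Y_*}\Big).
\]
By \eqref{nrho} and Lemma~\ref{elem}(i), $d\omega/d\rho\ge-N_0\omega^*/Y_*$. Integrating from a maximum point of $\omega$ to $x_1$ gives $\omega(x_1)\ge\omega^*(1-N_0\rho_1/Y_*)\ge0$.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
Let $\underline n=\max(1-Nw^2,c)$, and assume $J(y)=0$. By Lemma~\ref{nbound}, $J(ny^3)>J(\underline ny^3)$, so it suffices to show that $J(\underline ny^3)\ge0$.

If $s\le27/10$, then $N=9/4$ and $c=5/9$. The inequality of arithmetic and geometric means gives $\underline ny^3\ge3y-2\underline n^{-1/2}$, with equality at $w=0$. The claim follows, since
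\[
J(\underline n^{-1/2})=\frac{\sqrt{N(1-c)}-1}{\sqrt c}=0 .
\]

Now let $s\ge27/10$, so that $N=N_0$. Put $Y_1=1+\frac9{25}a$, which exceeds $\frac25$, and $y_1=\frac52\sqrt{Y_1}$. Define
\[
\bar y=(1+aw^2)^{-1/2}\ \text{ on }[0,\tfrac35],\qquad\bar y=y_1\ \text{ on }(\tfrac35,1].
\]
Then $J(\bar y)=0$. On $[0,\frac35]$ we have $y\le\bar y$ by Lemma~\ref{elem}(iii). There we also have $\underline n\le cy_1^2(1+a\rho)$: the left side is convex in $\rho$, and the inequality holds at both ends because $Y_1>\frac25$. On $(\frac35,1]$ we have $\underline n\bar y^2=cy_1^2$. By convexity of the cube, therefore,
\[
\underline ny^3\ge\underline n\bar y^3+3\underline n\bar y^2(y-\bar y)\ge\underline n\bar y^3+3cy_1^2(y-\bar y)\qquad\text{on }[0,1],
\]
and so $J(\underline ny^3)\ge J(\underline n\bar y^3)$.

To compute the latter, write $\underline n=c+(1-c-Nw^2)_+$ and use
\[
\int\frac{\alpha_1+\alpha_2w^2}{w^2(1+aw^2)^{3/2}}\,dw=-\frac{\alpha_1(1+2aw^2)-\alpha_2w^2}{w\sqrt{1+aw^2}} .
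\]
The result is $J(\underline n\bar y^3)=I_1-I_2$, with
\[
I_1=\frac{5c}3\sqrt{Y_1}\Big(\frac{25}4Y_1-2+\frac1{Y_1}\Big),\qquad I_2=2\sqrt{(1-c)\big(N+(1-c)a\big)} .
\]

If $s\le15/4$, then $c=5/9$ and $Y_1=(9s-4)/50$. The parenthesis in $I_1$ is at least $3$, so
\[
I_1^2\ge\frac{625}{81}Y_1=\frac{25}{18}s-\frac{50}{81}>\frac{104}{81}s-\frac{104}{135}=I_2^2 .
\]
If $s>15/4$, then $c=1/2$, $Y_1=0.19+0.108s$ and $I_2^2=1.3s-0.45$. Since $1/Y_1\ge3-\frac94Y_1$, we have $I_1^2\ge\frac{25}{36}Y_1(4Y_1+1)^2$. This bound is convex in $s$. At $s=15/4$ its value exceeds $4.7$ and its derivative exceeds $2$, while $I_2^2=4.425$. Hence $I_1>I_2$ in this case too.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The direction of the bifurcation}\label{s_dir}

\begin{thm}\label{direction}
Let $(\lambda(t),Q_t)$ be the bifurcating curve given by Theorem~\ref{main}.
\begin{itemize}
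\item[(i)] If $\theta\le0$, then $\lambda''(0)>0$. For $\lambda\le\lambda_c$, the only minimizer of $E_\lambda$ is $\chi_\lambda$. For $\lambda>\lambda_c$ there are exactly two minimizers, which differ by the sign of $q_3$. They are nondegenerate, have $q_3\ne0$ in $(-1,1)$, depend smoothly on $\lambda$, and lie on the curve $Q_t$ for $\lambda$ near $\lambda_c$.
\item[(ii)] There exists $\theta_1<8/9$ such that $\lambda''(0)<0$ for $\theta_1<\theta<8/9$.
\end{itemize}
\end{thm}

We first derive a criterion for the sign of $\lambda''(0)$. Let $L=L_c$ be the critical half-length. For $\xi,\eta\in H^1(0,L)$ with $\xi(L)=\eta(L)=\eta(0)=0$, put $X=6w\eta-2b\xi+3h^2$ and
\[
\mathcal K(\xi,\eta)=\int_0^L\Big(\xi'^2+(V+\Gamma''(u))\xi^2+3(\eta'^2+V\eta^2)+\frac12X^2\Big)dx .
\]
The quadratic part of $\mathcal K$ is positive definite, since $\nu>0$.

\begin{lem}\label{crit}
The numbers $\lambda''(0)$ and $\min\mathcal K$ have the same sign.
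\end{lem}

\begin{proof}
Rescale $t$ and transport the solutions to a fixed interval. Along the curve we then have $z=th+O(t^3)$ and $(u,w)=\chi_{L(t)}+t^2(\xi,\eta)+O(t^4)$, where
\[
\xi''=(V+\Gamma''(u))\xi-bX,\qquad\eta''=V\eta+wX .
\]
By uniqueness, $\xi$ is even and $\eta$ is odd, so $(\xi,\eta)$ is the minimizer of $\mathcal K$. Testing the equations with $\xi$ and $3\eta$ gives $3\int_0^LXh^2=2\min\mathcal K$.

Along the curve, $z$ has one sign, so the first eigenvalue of $-\partial_x^2+V$ is zero. At order $t^2$ this reads
\[
\tfrac12\mu'(L_c)L''(0)\int_0^Lh^2+\int_0^LXh^2=0 .
\]
We conclude because $\mu'(L_c)<0$.
\end{proof}

\subsection{The temperatures $\theta\le0$}

The next two lemmas confine the minimizers to a region where $\Gamma$ is convex.

\begin{lem}\label{sector}
Every minimizer satisfies $u\ge|W|$.
\end{lem}

\begin{proof}
Take a unit vector $\omega\ne(\pm1,0)$, and let $w_1=W\cdot\omega$ and $w_2=W\cdot\omega^\perp$. On the set $\{u<w_1\}$, which stays away from $\pm L$, replace $(u,w_1)$ by $\frac12(3w_1-u,\,u+w_1)$. This reflection preserves $u^2+3w_1^2$, $u^3-9uw_1^2$ and the gradient term, and it increases $u$. The remaining term $-3\beta uw_2^2$ in \eqref{F} does not increase. The new map is therefore a minimizer. It agrees with the old one near $\pm L$, hence everywhere by uniqueness for \eqref{EL}. Thus $u\ge W\cdot\omega$ for all such $\omega$.
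\end{proof}

\begin{lem}\label{parabola}
If $\beta\le2$, every solution with $u\ge|W|$ satisfies $2u\ge1+\rho$.
\end{lem}

\begin{proof}
By \eqref{bound}, $\rho\le1$. Suppose that $\Psi=2u-1-\rho$ has a negative minimum, necessarily interior. At that point $u<1$ and $u'=W\cdot W'$. So $u'^2\le|W'|^2$, and \eqref{H} gives $|W'|^2\ge F/2$.

Let $\alpha=(u-\rho)/(1-u)$. Then $u\le\alpha<1$, and $\rho\ge0$ implies $u\ge\alpha/(1+\alpha)\ge\alpha/2$. As $k\le0$, it follows that
\begin{gather*}
u^2-\rho=(1-u)(\alpha-u)\le\alpha^2(1-u)^2,\qquad\Gamma(u)\ge\tfrac23\beta(1+\alpha)(1-u)^2,\\
-V=(1-u)(u+3\alpha-k)\ge\tfrac72\alpha(1-u).
\end{gather*}
Therefore
\begin{align*}
\tfrac12\Psi''&=V(u-\rho)+3\beta(u^2-\rho)-|W'|^2\\
&\le(1-u)^2\Big[\Big(3\beta-\frac72-\frac{49}{32}\Big)\alpha^2-\frac\beta3(1+\alpha)\Big]<(1-u)^2\alpha^2\Big(\frac73\beta-5\Big)\le0,
\end{align*}
which is impossible at a minimum.
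\end{proof}

\begin{proof}[Proof of Theorem~\ref{direction}(i)]
Since $\beta\le2$, the function $\Gamma$ is strictly convex on $[\frac12,\infty)$, and $\Gamma''(u)>0$ for $u>\frac12$. Lemma~\ref{parabola} applies to $\chi_{L_c}$, where also $-\partial_x^2+V\ge0$. Thus $\mathcal K\ge0$. Equality would force $\xi=\eta=0$ and $X=0$, which is impossible. By Lemma~\ref{crit}, $\lambda''(0)>0$.

\emph{Step 1: characterization of the minimizers.} Consider the property
\begin{equation}\label{P}
u\ge|W|\qquad\text{and}\qquad-\partial_x^2+V\ge0\ \text{ on }H_0^1(-L,L).
\end{equation}
Every minimizer satisfies it. The first part is Lemma~\ref{sector}. If $z\equiv0$, the second part expresses stability. Otherwise $(u,w,|z|)$ is also a minimizer, so $|z|$ is a positive solution of $z''=Vz$ in $(-L,L)$.

Conversely, let $(u,W)$ be a solution satisfying \eqref{P}, and let $(\tilde u,\widetilde W)=(u+\xi,W+\eta)$ be a minimizer. By \eqref{F} and \eqref{EL},
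\begin{align*}
\mathcal E(\tilde u,\widetilde W)-\mathcal E(u,W)={}&\frac12\int\big(\xi'^2+V\xi^2+3|\eta'|^2+3V|\eta|^2\big)+\frac14\int(\widetilde V-V)^2\\
&+\int\big(\Gamma(\tilde u)-\Gamma(u)-\Gamma'(u)\xi\big).
\end{align*}
All terms are nonnegative, because $u,\tilde u\ge\frac12$. So $(u,W)$ is a minimizer, and all terms vanish. This gives $\tilde u=u$, $|\widetilde W|=|W|$ and $\eta=(c_1,c_2)\phi$, where $\phi>0$ is the first eigenfunction of $-\partial_x^2+V$. Thus $2(c_1w+c_2z)+(c_1^2+c_2^2)\phi=0$. Evaluating at $L$ gives $c_1=0$, and then $\tilde z=\pm z$.

Minimizers are therefore unique up to the sign of $z$. For $L\le L_c$, the solution $\chi_L$ satisfies \eqref{P}, so it is the only minimizer.

\emph{Step 2: nondegeneracy.} The second variation at a minimizer is \eqref{Q}, with $\eta$ vector-valued and $w\eta$ replaced by $W\cdot\eta$. It vanishes only if $\xi=0$, $\eta=(c_1,c_2)\phi$ and $c_1w+c_2z=0$; the last condition forces $c_1=0$. Hence it is positive definite if $z\not\equiv0$. If $z\equiv0$, then $\mathcal Q$ is positive definite.

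\emph{Step 3: for $L>L_c$, minimizers have $z\not\equiv0$.} Suppose that a minimizer has $z\equiv0$. By uniqueness, $u$ is even and $w$ is odd. By \eqref{P} and Sturm's theorem, $w>0$ on $(0,L]$.

The right side of the equation for $u$ is affine in $\rho\in[0,1]$. It equals $u(u+2)(u+\beta-2)$ at $\rho=0$, and $(u-1)(u^2+(\beta+1)u+3\beta)$ at $\rho=1$. By the maximum principle, $u\le1$ if $\beta\ge1$, and $u\ge1$ if $\beta\le1$.

If $\beta=1$, the minimizer equals $\chi_L$ by (L3). If $\beta\ne1$, Lemma~\ref{mp} applies to $(u',w')$. It shows that the minimizer is monotone, so it again equals $\chi_L$. Since $\mu(L)<0$, this contradicts \eqref{P}.

Finally, by compactness and uniqueness, the minimizer with $z\ge0$ depends continuously on $L$. By Step 2 it is smooth in $L$ on $(L_c,\infty)$. It tends to $\chi_{L_c}$ as $L\downarrow L_c$, so it lies on the curve of (L2) for $L$ near $L_c$.
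\end{proof}

\subsection{The temperatures close to $8/9$}

\begin{proof}[Proof of Theorem~\ref{direction}(ii)]
Let $\beta\uparrow3$ and $L=L_c(\beta)$. By (C) and continuity in $\beta$, we have $L\to\infty$. By \eqref{floor}, $w'^2\ge H/2$, so $H\le2/L^2\to0$. Also by \eqref{floor}, $p^2\le H+\frac43\gamma\to0$. Hence $Y_1=1+\frac9{25}a\to\infty$. Lemma~\ref{elem}(iii) gives
\[
0=J(y)\le-\tfrac53\sqrt{Y_1}+\tfrac23p\sqrt{2/H},
\]
and therefore $H=o(p^2)$.

By \eqref{C1}, $u_0=O(p)$. So on $[0,1]$ the functions $u,w,u',w'$ are $O(p)$, and $V\to2$. Moreover $w/p\to\sinh(\sqrt2x)/\sqrt2$ and $h\to\cosh(\sqrt2x)$ in $C^1[0,1]$.

We build a test function for $\mathcal K$. Let $T=\sqrt2/p^2$, $\vartheta(x)=\min(1,L-x)$ and $\phi=h^2/(2w)$. Note that $\phi''=V\phi+p^2/w^3$ and $\phi(L)=\phi'(L)=0$. Take
\[
\xi=T\vartheta u'\ \text{ on }[0,L],\qquad\eta=T\vartheta w'-\phi\ \text{ on }[1,L],\qquad\eta=\frac{\eta(1)}{w(1)}\,w\ \text{ on }[0,1].
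\]
In the formulas below, all boundary terms are evaluated at $x=1$.

On $[0,1]$ we have $\xi,\eta=O(1/p)$, $X=-2b\xi+O(1)$, $2b^2+\Gamma''(u)=O(p)$ and $u'''=Vu'+O(p^2)$. This interval thus contributes
\[
T^2u'u''+3(Tw'-\phi)^2\frac{w'}w+O(1/p).
\]
On $[1,L]$ we have $X=2T\vartheta(3ww'-bu')$. We integrate by parts, using \eqref{lin} for $(u',w')$ and $(h/w)'=-p/w^2$. This interval contributes
\begin{align*}
&-T^2(u'u''+3w'w'')+T^2\int_{L-1}^L(u'^2+3w'^2)\\
&\qquad+6Tw'\phi'+6Tp^2\int_1^L\frac{\vartheta w'}{w^3}-3\phi\phi'-\frac{ph^3}{2w^3}.
\end{align*}
The first integral is $O(H)$, by Gronwall's lemma for \eqref{lin}. The second is at most $1/(2w(1)^2)$. Adding the two contributions, we get
\[
\mathcal K\le3T^2\frac{w'}w(w'^2-Vw^2)-6T\frac{w'}w\,\frac{ph}w+\frac{3Tp^2}{w^2}+\frac{ph^3}{w^3}+o(p^{-2}).
\]
With $C=\coth\sqrt2<2$, this yields
\[
\limsup_{\beta\uparrow3}\,p^2\mathcal K\le2\sqrt2\,\big((C-1)^3-2\big)<0 .
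\]
Lemma~\ref{crit} completes the proof.
\end{proof}

Since $\min\mathcal K$ is continuous in $\beta\in(1,3)$, the coefficient $\lambda''(0)$ vanishes for at least one $\theta\in(0,8/9)$. This is the tricritical temperature mentioned in the introduction.

\appendix
\section{Proof of Lemma~\ref{elem}}\label{app}

We check polynomial inequalities by means of the bounds
\begin{equation}\label{tan}
t^3\ge2t_0t^2-t_0^2t,\qquad t^4\ge2t_0^2t^2-t_0^4\qquad(t\ge0).
\end{equation}

\paragraph{Proof of (i).} By \eqref{C1} it suffices to show, for $t\ge0$, that
\[
\tfrac12+\tfrac9{10}t^2\big(k+2\beta t+\tfrac32t^2\big)-t(\beta-t)\ge0 .
\]
The left side is affine in $\beta$. For $\beta=3$ and $\beta=1$, we use \eqref{tan} with $t_0=0.3$ and $t_0=0.5$, respectively:
\begin{align*}
0.5-3t+2.8t^2+5.4t^3+1.35t^4&\ge6.28t^2-3.49t+0.489,\\
0.5-t-0.8t^2+1.8t^3+1.35t^4&\ge1.6t^2-1.45t+0.4 .
\end{align*}
Both quadratics have negative discriminant.

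\paragraph{Proof of (ii).} For $s>15/4$ this follows from \eqref{C1}. For $s\le15/4$ we must show that $u_0g'(u_0)\le\frac79p^2$. If $u_0\ge\frac4{15}$, then \eqref{C1} gives
\[
7p^2-9u_0g'(u_0)\ge u_0^2(5\beta u_0-2k)\ge0 .
\]
If $u_0\le\frac4{15}$, then
\[
u_0g'(u_0)\le u_0^2(u_0+1)(u_0+2)<0.205<\tfrac79\cdot\tfrac4{15}\le\tfrac79p^2 .
\]

\paragraph{Proof of (iii) for $\frac12\le w\le\frac35$.} The right side of \eqref{Yfloor}, minus $1+(\frac s2-3)w^2$, equals
\[
\big(w-\tfrac12\big)\big[(1+w)^2-sw^2(3-2w)\big].
\]
This is nonnegative for $s\le15/4$, because $(1+w)^2/w\ge\frac{64}{15}$ and $w(3-2w)\le\frac{27}{25}$. Larger values of $s$ follow, since $2(1-w)^2\ge\frac3{10}$.

\paragraph{Proof of (iii) for $0\le w\le\frac12$.} We have $p^2\le\frac38$. For $0\le u\le1$, the quantity $F(u,0)$ is nonincreasing in $\beta$, and it is at least $\frac43$ when $\beta=2$. So \eqref{H} forces $\beta>2$. Then $g(u_0)>0$, and \eqref{H0} gives $\gamma\le\frac{27}{64}$.

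Let $V_*=\frac12-3p^2$. It suffices to prove that
\[
\Phi=w'^2-p^2-V_*\rho\ge0\qquad\text{for }0\le\rho\le\tfrac14 .
\]
This holds at $\rho=0$, and at $\rho=\frac14$ by \eqref{Yfloor}. Suppose that $\Phi$ has a negative interior minimum. At that point $V=V_*$ and $V'\ge0$, that is, $bu'\le3ww'$. Moreover $b^2=V_*+3+(2-\gamma)^2-3\rho>4$. Hence
\[
u'^2\le\tfrac94\rho\,w'^2\le\tfrac94\rho\big(\tfrac38-\tfrac58\rho\big).
\]
On the other hand, $F(u,\rho)=F(u,0)+\frac32V\rho-\frac94\rho^2$. Together with \eqref{H} and $\Phi<0$, this gives $u'^2>2g(u)-2g(u_0)-\frac92\rho^2$. We deduce that
\begin{equation}\label{a1}
2g(u)-2g(u_0)<\tfrac{27}{32}\rho+\tfrac{99}{32}\rho^2\le\tfrac53\rho .
\end{equation}

Next we bound $g(u_0)$ in two ways. By \eqref{H0}, $2g(u_0)\le3p^2-\frac83\gamma$. By \eqref{C1} and $k/4\le\beta/6$,
\[
2g(u_0)\le\tfrac34p^2+\tfrac\beta6u_0^2(1-5u_0)\le\tfrac34p^2+0.003 .
\]
Averaging these bounds with weights $\frac{11}{27}$ and $\frac{16}{27}$, and using \eqref{a1}, we obtain
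\[
2g(u)<\tfrac53(p^2+\rho)-\tfrac{88}{81}\gamma+0.002 .
\]
The relation $V=V_*$ reads $3(p^2+\rho)=6u-u^2-\frac32+2\gamma(1-u)$. Substituting it, we arrive at
\[
\tfrac12u^4+2u^3+\tfrac{23}9u^2-\tfrac{10}3u+\tfrac56-0.002-\gamma\big(\tfrac23u^3+2u^2-\tfrac{10}9u+\tfrac2{81}\big)<0 .
\]
The left side is affine in $\gamma\in[0,\frac12]$. By \eqref{tan} with $t_0=\frac12$, it is at least $4.8u^2-3.84u+0.8$ for $\gamma=0$, and at least $3.47u^2-3.2u+0.78$ for $\gamma=\frac12$. Both quadratics have negative discriminant, so we have reached a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AS} A.~Aftalion and C.~Sourdis, \emph{Interface layer of a two-component Bose--Einstein condensate}, arXiv:1509.08328.

\bibitem{ABCP} S.~Alama, L.~Bronsard, A.~Contreras and D.~Pelinovsky, \emph{Domain walls in the coupled Gross--Pitaevskii equations}, arXiv:1309.1222.

\bibitem{BGRV} F.~Bisi, E.~C.~Gartland, R.~Rosso and E.~G.~Virga, \emph{Order reconstruction in frustrated nematic twist cells}, Phys. Rev. E 68 (2003), 021707.

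\bibitem{CHMW} G.~Canevari, J.~Harris, A.~Majumdar and Y.~Wang, \emph{The well order reconstruction solution for three-dimensional wells, in the Landau--de Gennes theory}, arXiv:1903.03873.

\bibitem{CMS} G.~Canevari, A.~Majumdar and A.~Spicer, \emph{Order reconstruction for nematics on squares and regular polygons: a Landau--de Gennes study}, arXiv:1606.06575.

\bibitem{CR} M.~G.~Crandall and P.~H.~Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{DHMM} J.~Dalby, Y.~Han, A.~Majumdar and L.~Mrad, \emph{A multi-faceted study of nematic order reconstruction in microfluidic channels}, arXiv:2204.07808.

\bibitem{INSZ} R.~Ignat, L.~Nguyen, V.~Slastikov and A.~Zarnescu, \emph{On the uniqueness of minimisers of Ginzburg--Landau functionals}, arXiv:1708.05040.

\bibitem{L} X.~Lamy, \emph{Bifurcation analysis in a frustrated nematic cell}, J. Nonlinear Sci. 24 (2014), 1197--1230; arXiv:1310.6920.

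\bibitem{PGK} P.~Palffy-Muhoray, E.~C.~Gartland and J.~R.~Kelly, \emph{A new configurational transition in inhomogeneous nematics}, Liq. Cryst. 16 (1994), 713--718.

\bibitem{SZ} A.~\v{S}arlah and S.~\v{Z}umer, \emph{Equilibrium structures and pretransitional fluctuations in a very thin hybrid nematic film}, Phys. Rev. E 60 (1999), 1821.

\end{thebibliography}
\end{document}
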